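\documentclass[twocolumn,prb,floatfix]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Sb}{\overline{\Sigma}}
\newcommand{\Db}{\overline{\Delta}}
\newcommand{\cd}{\chi_{\rm dis}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Stiffness, susceptibilities, and the failure of two-exponent scaling
in the random field Ising magnet}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Ground state computations for the four-dimensional random field Ising magnet gave a stiffness exponent $\theta$ compatible with its lower bound $d/2-\beta/\nu$. Equality is the two-exponent scaling conjecture, also written $\bar\eta=2\eta$. Later simulations and approximate renormalization group calculations indicate a small violation. Here it is proved that equality is incompatible with finite-size scaling, for Gaussian fields, in every dimension $d\ge2$ and at every temperature. The proof rests on a strengthened Schwartz--Soffer inequality, valid in finite samples without any assumption, in which each length scale contributes a positive term. Under two-exponent scaling these terms would add up to a logarithm that the assumed power laws cannot accommodate. A second argument, at zero temperature, uses no scaling forms. If the probability that a cubic shell has zero stiffness stays positive at large sizes, then $d/2-\beta/\nu<\theta<d/2$ and $\bar\eta<2\eta$, with explicit margins. Finally, a uniform field of order $L^{-d/2}$ is shown to have no effect on this probability as $L\to\infty$, at any disorder strength.
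\end{abstract}

\maketitle

\section{Introduction}

The random field Ising magnet (RFIM) has an ordered phase in dimensions $d\ge3$\cite{order} and none in $d=2$.\cite{AW} The scaling theory of its transition\cite{scaling} has one more exponent than that of a pure magnet, namely the exponent $\theta$ that governs the growth of energies with length. Schwartz and Soffer\cite{SS} proved an inequality between the connected and disconnected susceptibilities which gives $\bar\eta\le2\eta$. With the usual scaling relations this reads $\theta\ge d/2-\beta/\nu$. It was then argued\cite{two} that the inequality is an equality, so that two exponents suffice after all. Series expansions supported this view.\cite{Gofman}

The conjecture has been hard to test, as any violation is small. For $d=4$, Middleton\cite{M02} obtained $\theta=1.82(7)$ and $\beta/\nu=0.19(3)$. He concluded that $\theta$ appears to lie below $d/2$ and that the lower bound may be saturated. Hartmann's data also favored saturation.\cite{Hartmann} Tarjus, Balog, and Tissier\cite{TBT} argued against it, using for the Ising case a truncated functional renormalization group near $d=5$. Much larger simulations give $2\eta-\bar\eta=0.0322(24)$ for $d=4$\cite{Fytas4} and at most about $0.003$ for $d=3$.\cite{Fytas3} On the rigorous side, Itoi and Sakamoto\cite{IS} extended the Schwartz--Soffer bound to correlation functions of each fixed order, but the inequality for $\bar\eta$ remained non-strict. To my knowledge, no proof has excluded equality in three or four dimensions. Such a proof is given here.

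\section{Summary of results}
\label{sec_results}

Spins $s_i=\pm1$ on the hypercubic lattice, $d\ge2$, have the energy
\be
{\cal H}=-J\sum_{\langle ij\rangle}s_is_j-\sum_ih_is_i,\qquad h_i=H+hg_i,
\ee
where $J,h>0$ and the $g_i$ are independent standard Gaussian variables. The uniform field $H$ is zero unless it is displayed, and the temperature is $T\ge0$. Thermal averages are written $\langle\cdot\rangle$ and sample averages are written $\E$ or with an overline. The cube of odd side $L$ centered at the origin is $\Lambda_L$.

Let $F_{ab}$ be the free energy of the shell $\Lambda_L\setminus\Lambda_\ell$ when the spins in $\Lambda_\ell$ are fixed to $a$ and those outside $\Lambda_L$ are fixed to $b$. The stiffness of Refs.~\onlinecite{M02,MF}, in this geometry, is
\be
\Sigma(\ell,L)=(F_{+-}+F_{-+}-F_{++}-F_{--})/2 .
\ee
The boundary-induced magnetization $m(L)$ is $\E\langle s_0\rangle$ in $\Lambda_L$ with $+$ boundary spins.

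In a periodic sample of side $L$, let $M=\sum_i\langle s_i\rangle$ and
\be
\chi=L^{-d}\,\frac{d\,\E M}{dH}\Big|_{H=0},\qquad \cd=L^{-d}\,\E M^2 .
\ee
Let $M^\pm$ be the values of $M$ when the spins in $\Lambda_\ell$ are pinned to $\pm1$, and let $\Delta(\ell,L)=M^+-M^-$. Finally, for a standard Gaussian $G$, put
\be
\psi(A)=\E\,(|G|-A/2)_+^2 ,
\ee
where $x_+=\max(x,0)$. This function is strictly positive and decreasing.

\begin{theorem}\label{th_ineq}
For all $h>0$, $T\ge0$, and $L=3^n$ with $n\ge1$,
\begin{align}
\frac{\cd}{h^2\chi^2}&\ge1+\frac12\sum_{\ell}
\psi\!\left(\frac{\Db(\ell,L)}{h\,\ell^{d/2}\chi}\right),\label{eq_chi}\\
\frac{\Sb(L,3L)^2}{4h^2L^dm(9L)^2}&\ge1+\frac12\sum_{\ell}
\psi\!\left(\frac{\Sb(\ell,L)}{h\,\ell^{d/2}m(9L)}\right),\label{eq_sigma}
\end{align}
where the sums run over $\ell=1,3,9,\ldots,L/3$.
\end{theorem}

Without the sum, Eq.~(\ref{eq_chi}) is the Schwartz--Soffer inequality.

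According to finite-size scaling, an observable at the critical point is a power of the size times a function of the shape. For the stiffness and the magnetization this means
\be
\Sb(\ell,L)\asymp L^\theta{\cal S}(\ell/L),\qquad m(L)\asymp L^{-\beta/\nu}.
\label{eq_A}
\ee
For the periodic sample it means
\be
\begin{gathered}
\chi\asymp L^{2-\eta},\qquad \cd\asymp L^{4-\bar\eta},\\
\Db(\ell,L)\asymp L^{(d+4-\bar\eta)/2}\,{\cal D}(\ell/L),
\end{gathered}
\label{eq_B}
\ee
the last power being the root mean square size of $M$. Here $\asymp$ means that the ratio of the two sides stays between two positive constants for all powers of three with $1\le\ell\le L/3$. The functions ${\cal S}$ and ${\cal D}$ are arbitrary. The main result is the following.

\begin{theorem}\label{th_strict}
Fix any $d\ge2$, $h>0$, and $T\ge0$. If Eq.~(\ref{eq_A}) holds, then
\be
\theta>d/2-\beta/\nu .
\ee
If Eq.~(\ref{eq_B}) holds, then $\bar\eta<2\eta$.
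\end{theorem}

Thus there is no point of the phase diagram at which these scaling forms hold with the two-exponent relation. An explicit lower bound on the gap is given in Eq.~(\ref{eq_gap}). The two statements are proved separately. They agree under the usual relations $\theta=2+\eta-\bar\eta$ and $2\beta/\nu=d-4+\bar\eta$, which are not assumed.

The second argument concerns $T=0$, where the stiffness can vanish exactly. Fix any odd aspect ratio $R\ge3$. Let $P_0(L)$ be the probability that $\Sigma(L/R,L)=0$, and set
\be
p_k=P_0(R^k),\qquad q_n=\prod_{k=1}^n\left(1-R^{-d}p_k\right).
\ee

\begin{theorem}\label{th_zero}
Let $T=0$ and $\ell=R^n$, $n\ge0$. In a periodic sample whose side $L>\ell$ is a power of $R$,
\be
h\chi\le(q_n\cd)^{1/2}+\ell^{d/2}.
\label{eq_chiq}
\ee
In addition,
\be
\frac{2\,m(R^2\ell)}{q_n^{1/2}}\le\frac{\Sb(\ell,R\ell)}{h\,\ell^{d/2}}
\le\left(\frac{R^dq_n}{p_{n+1}}\right)^{1/2}.
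\label{eq_sigmaq}
\ee
Suppose that $p=\inf_kp_k>0$, and define $\kappa>0$ by $R^{-\kappa}=1-R^{-d}p$. Then
\begin{gather}
\frac d2-\frac\beta\nu+\frac\kappa2\le\theta\le\frac d2-\frac\kappa2,
\label{eq_both}\\
2\eta-\bar\eta\ge2\kappa(2-\eta)/d\quad\text{if }\eta<2,
\label{eq_etaq}
\end{gather}
whenever the exponents exist as limits of logarithmic ratios, such as $\theta=\lim\ln\Sb(\ell,R\ell)/\ln\ell$.
\end{theorem}

The condition $p>0$ is the counterpart for shells of a property used in Refs.~\onlinecite{M02,MF} to locate the transition. There the probability of zero stiffness, measured in bars with periodic sides, was found to be independent of size at $h_c$ in both three and four dimensions.

Two-exponent scaling also predicts that the uniform field enters through the variable $HL^{d/2}$. For $P_0$, any dependence on this variable can be excluded with no hypothesis.

\begin{theorem}\label{th_field}
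Let $T=0$. For every $h>0$ and $c<\infty$,
\be
\sup_{|H|\le chL^{-d/2}}\big|P_0(L,H)-P_0(L,0)\big|\longrightarrow0
\ee
as $L\to\infty$ through powers of $R$.
\end{theorem}

Table~\ref{table} compares the exponent bounds with earlier work.

\begin{table*}
\caption{Earlier bounds, published numerical estimates for $d=4$, and the bounds proved here.}
\label{table}
\begin{tabular}{|c|c|l|l|}\hline
Quantity & Earlier bound & Estimate for $d=4$ & This work\\\hline
$\theta-(d/2-\beta/\nu)$ & $\ge0$ & compatible with $0$ (Ref.~\onlinecite{M02}) &
$>0$ given Eq.~(\ref{eq_A}); $\ge\kappa/2$ given $p>0$\\\hline
$2\eta-\bar\eta$ & $\ge0$ & $0.0322(24)$ (Ref.~\onlinecite{Fytas4}) &
$>0$ given Eq.~(\ref{eq_B}); $\ge2\kappa(2-\eta)/d$ given $p>0$\\\hline
$d/2-\theta$ & $\ge0$ & $0.18(7)$ (Ref.~\onlinecite{M02}) &
$\ge\kappa/2$ given $p>0$\\\hline
\end{tabular}
\end{table*}

\subsection{Methods and conventions}

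The FKG inequality\cite{FKG} is used in the following form. For arbitrary fields, $\langle s_i\rangle$ is nondecreasing in each field and each boundary spin. When the domain is enlarged, $\langle s_i\rangle$ cannot increase under $+$ boundary conditions and cannot decrease under $-$ boundary conditions. These facts pass to the limit $T=0$, where free energies become ground state energies and finite-volume ground states are almost surely unique.

Three standard Gaussian facts are needed. For Lipschitz $f$, one has $\E[fg_i]=\E[\partial f/\partial g_i]$, and also the Poincar\'e inequality $\Var f\le\sum_i\E(\partial f/\partial g_i)^2$. For jointly Gaussian standard variables $G,G'$ with correlation $\rho$, the orthonormal Hermite polynomials obey $\E[e_r(G)e_s(G')]=\delta_{rs}\rho^r$.

The study of boundary free energies as functions of the mean field in a block is due to Aizenman and Wehr.\cite{AW} The integral formula (\ref{eq_int}) is that of Aizenman and Peled.\cite{AP} The bounds of Ref.~\onlinecite{IS} retain one order of a Hermite expansion. The new step in Sec.~\ref{sec_blocks} is to force a nonlinear term at every length scale and to add these terms. The estimates of Sec.~\ref{sec_frozen} adapt the principle that a function computed from few of its inputs is weakly correlated with their sum. That principle comes from the theory of decision trees\cite{OS} and has been applied to percolation.\cite{perc}

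\section{Fluctuations due to block fields}
\label{sec_blocks}

The idea is that the response to the field in a block must saturate, since no field can do more than pin the block. A saturating response is not linear, and its nonlinear part adds to the sample-to-sample variance. The parts that come from different scales are nearly uncorrelated.

Let $L=3^n$ and $N=L^d$. For $0\le k<n$, partition $\Lambda_L$ into cubes of side $3^k$, called blocks of level $k$. For each block define the standard Gaussian variable
\be
G_B=|B|^{-1/2}\sum_{i\in B}g_i .
\ee
Write $\|u\|^2=\E u^2$.

\begin{lemma}\label{lem_var}
Let $f$ be a square integrable function of the $g_i$, $i\in\Lambda_L$, with $\E[fg_i]\ge\mu>0$ for every $i$. Suppose that, for each block $B$ of level $k$, the conditional average $\E[f|G_B]$ takes its values in an interval of length $A_k\mu|B|^{1/2}$. Then
\be
\Var f\ge N\mu^2\Big[1+\frac12\sum_{k=0}^{n-1}\psi(A_k)\Big].
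\ee
\end{lemma}

The next two subsections give the proof.

\subsection{A single block}

Let $b=\E[fG_B]$, so that $b\ge\mu|B|^{1/2}$, and define
\be
u_B=\E[f|G_B]-\E f-bG_B .
\ee
This function of $G_B$ is orthogonal to $1$ and to $G_B$. It is orthogonal to every $g_i$ as well, because $\E[g_i|G_B]$ is a multiple of $G_B$. It also satisfies $\E[fu_B]=\|u_B\|^2$.

By assumption, $\E[f|G_B]-\E f$ lies in an interval $[-r,r']$ with $r+r'=A_k\mu|B|^{1/2}$. Hence $|u_B|$ is at least the distance from $bG_B$ to this interval. Using the symmetry of $G$ and then convexity in $r$,
\begin{align}
\|u_B\|^2&\ge\E(bG-r)_+^2+\E(bG-r')_+^2\nonumber\\
&\ge\E\Big(b|G|-\frac{r+r'}2\Big)_+^2\ge\mu^2|B|\,\psi(A_k).
\label{eq_single}
\end{align}

\subsection{The sum over scales}

Combine the blocks of level $k$ into
\be
V_k=\sum_B\Big(\frac{|B|}N\Big)^{1/2}\frac{u_B}{\|u_B\|}.
\ee
The terms are independent and have mean zero, so $\|V_k\|=1$. By Eq.~(\ref{eq_single}),
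\be
c_k\equiv\E[fV_k]\ge\mu\,[N\psi(A_k)]^{1/2}.
\label{eq_ck}
\ee

Let $j<k$. Only nested pairs $B'\subset B$, of levels $j$ and $k$, contribute to $\E[V_jV_k]$. For such a pair, $G_{B'}$ and $G_B$ have correlation $\rho=(|B'|/|B|)^{1/2}$. The Hermite expansions of $u_{B'}$ and $u_B$ contain only degrees $2$ and higher, so
\be
|\E[u_{B'}u_B]|\le\rho^2\,\|u_{B'}\|\,\|u_B\| .
\ee
There are $N/|B'|$ nested pairs, each with weight $(|B||B'|)^{1/2}/N$. The total weight is $1/\rho$, and therefore
\be
|\E[V_jV_k]|\le\rho=3^{-d(k-j)/2}\le3^{-(k-j)}.
\ee
The absolute row sums of the symmetric matrix $\E[V_jV_k]$ are thus at most $2$. It follows that $\|\sum_kc_kV_k\|^2\le2\sum_kc_k^2$.

Now let $\tilde f=f-\E f-\sum_i\E[fg_i]\,g_i$. Each $V_k$ is orthogonal to the subtracted terms, so
\be
\sum_kc_k^2=\E\Big[\tilde f\sum_kc_kV_k\Big]
\le\|\tilde f\|\Big(2\sum_kc_k^2\Big)^{1/2}.
\ee
Hence $\|\tilde f\|^2\ge\frac12\sum_kc_k^2$. Since
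$\Var f=\sum_i(\E[fg_i])^2+\|\tilde f\|^2$, Lemma~\ref{lem_var} follows from Eq.~(\ref{eq_ck}).

\subsection{From the sum to an exponent gap}

\begin{lemma}\label{lem_gap}
Let $a>0$ and let $\delta$ be real. Suppose that for all $n\ge1$,
\be
a^23^{2n\delta}\ge4+2\sum_{k=0}^{n-1}\psi(a3^{k\delta}).
\label{eq_rec}
\ee
Then
\be
\delta>\left[1+\frac{9a^2}{2\psi(3a)}\right]^{-1}>0 .
\label{eq_gap}
\ee
\end{lemma}

If $\delta\le0$, the left side of Eq.~(\ref{eq_rec}) is at most $a^2$ and the right side exceeds $2n\psi(a)$, which is impossible for large $n$. If $\delta>1$, Eq.~(\ref{eq_gap}) is immediate. Otherwise take $n=\lfloor1/\delta\rfloor$. Then $3^{k\delta}\le3$ for $k\le n$, so $9a^2\ge2n\psi(3a)$. Together with $1/\delta<n+1$, this proves the lemma.

\section{Magnetization}
\label{sec_mag}

\subsection{Fluctuations in a periodic sample}

Apply Lemma~\ref{lem_var} to $f=M$. Spin reversal gives $\E M=0$, so $\Var M=N\cd$. Differentiating the Gaussian density with respect to $H$ and using translation invariance gives $\E[Mg_i]=h\chi$ for every $i$. This is positive, by Eq.~(\ref{eq_cav}) below.

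For a block $B$ of side $\ell$, monotonicity places $M$ between its values with $B$ pinned down and with $B$ pinned up. Those two values do not depend on the fields in $B$. Hence $\E[M|G_B]$ lies in an interval of length $\Db(\ell,L)$. The lemma, with $\mu=h\chi$, gives Eq.~(\ref{eq_chi}).

\subsection{The exponents $\eta$ and $\bar\eta$}

The case $\ell=1$ determines the shape function in Eq.~(\ref{eq_B}) up to constant factors. Summing over all the other spins gives $\langle s_0\rangle=\tanh[(h_0+v)/T]$, where the cavity field $v$ is independent of $h_0$ and $|v|\le2dJ$. Define
\be
t(v)=\E\tanh[(hG+v)/T],
\ee
with the sign function in place of $\tanh$ at $T=0$. The derivative $t'$ is continuous and positive, so it lies between two positive constants on $[-2dJ,2dJ]$.

For pinning at the origin, $M=(M^++M^-)/2+\langle s_0\rangle\Delta(1,L)/2$. Multiplying by $g_0$ and averaging over $g_0$ first gives
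\be
\chi=\tfrac12\,\E[t'(v)\Delta(1,L)]\asymp\Db(1,L),
\label{eq_cav}
\ee
where $\Delta(1,L)\ge2$ by monotonicity.

Now assume Eq.~(\ref{eq_B}) and put $\delta=\eta-\bar\eta/2$. The pairs $(\ell,L)$ and $(1,L/\ell)$ have the same shape, so
\be
\Db(\ell,L)\asymp\ell^{(d+4-\bar\eta)/2}\,(L/\ell)^{2-\eta}
\asymp\ell^{d/2+\delta}\chi .
\ee
There is then a constant $a$ for which each argument of $\psi$ in Eq.~(\ref{eq_chi}) is at most $a\ell^\delta$, and for which the left side is at most $a^2L^{2\delta}/4$. This gives Eq.~(\ref{eq_rec}). By Lemma~\ref{lem_gap}, $\bar\eta<2\eta$.

\section{Stiffness}
\label{sec_stiff}

\subsection{The boundary free energy}

For a finite domain $\Lambda$ with free energies $F_\pm$ under $\pm$ boundary conditions, let $X=(F_--F_+)/2$. Then
\be
\frac{\partial X}{\partial h_i}=\frac{\langle s_i\rangle_+-\langle s_i\rangle_-}2\in[0,1],
\label{eq_dX}
\ee
almost everywhere if $T=0$. This derivative cannot increase when $\Lambda$ is enlarged. Its sample average at the center of $\Lambda_L$ is $m(L)$.

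Let $B\subset\Lambda$ be a cube not adjacent to the exterior. Sending the fields in $B$ to $\pm\infty$ pins its spins, and the internal energy of $B$ cancels from $X$. In terms of the free energies of $\Lambda\setminus B$, the two limits of $X$ are
\be
X^+=\frac{F_{+-}-F_{++}}2,\qquad X^-=\frac{F_{--}-F_{-+}}2 .
\ee
They do not depend on the fields in $B$. By Eq.~(\ref{eq_dX}),
\be
X^-\le X\le X^+,\qquad X^+-X^-=\Sigma(B,\Lambda),
\label{eq_range}
\ee
where $\Sigma(B,\Lambda)$ is the stiffness of $\Lambda\setminus B$. Equivalently, with an extra field $z$ applied on $B$,
\be
\Sigma(B,\Lambda)=\int_{-\infty}^\infty dz\sum_{i\in B}\frac{\partial X}{\partial h_i}.
\label{eq_int}
\ee
In particular, $\Sigma(B,\Lambda)$ cannot increase when $\Lambda$ is enlarged.

Take $\Lambda=\Lambda_{3L}$, and let $f$ be the average of $X$ over the fields outside $\Lambda_L$. It has the following three properties.

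(i) By Eq.~(\ref{eq_range}) with $B=\Lambda_L$, $f$ lies in an interval of length $\Sb(L,3L)$. Hence $\Var f\le\Sb(L,3L)^2/4$.

(ii) For $i\in\Lambda_L$, the cube of side $9L$ centered at $i$ contains $\Lambda$. Hence $\E[fg_i]=h\,\E[\partial X/\partial h_i]\ge h\,m(9L)$. This is positive, since $\langle s_0\rangle_+>\langle s_0\rangle_-$ in a finite cube whose fields are all small enough.

(iii) For a block $B\subset\Lambda_L$ of side $\ell\le L/3$, the concentric cube of side $L$ is contained in $\Lambda$. Hence $\E[f|G_B]=\E[X|G_B]$ lies in an interval of length $\E\Sigma(B,\Lambda)\le\Sb(\ell,L)$.

Lemma~\ref{lem_var}, with $\mu=h\,m(9L)$, now gives Eq.~(\ref{eq_sigma}). This completes the proof of Theorem~\ref{th_ineq}.

\subsection{The exponent $\theta$}

Consider $B=\{0\}$ in $\Lambda_L$. Under boundary condition $b=\pm$, the cavity field at the origin is $v_b=(F_{-b}-F_{+b})/2$. Thus $v_+-v_-=\Sigma(1,L)\ge0$, and
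\be
m(L)=\tfrac12\,\E[t(v_+)-t(v_-)]\asymp\Sb(1,L).
\ee
Assume Eq.~(\ref{eq_A}) and put $\delta=\theta+\beta/\nu-d/2$. Comparing equal shapes as before,
\be
\Sb(\ell,L)\asymp\ell^\theta\,\Sb(1,L/\ell)\asymp\ell^{d/2+\delta}L^{-\beta/\nu}.
\label{eq_two}
\ee
For a suitable constant $a$, each argument of $\psi$ in Eq.~(\ref{eq_sigma}) is therefore at most $a\ell^\delta$, and the left side is at most $a^2L^{2\delta}/4$. Lemma~\ref{lem_gap} gives $\delta>0$, which completes the proof of Theorem~\ref{th_strict}. Only the upper bound in Eq.~(\ref{eq_two}) and the lower bound on $m(L)$ were needed in this step.

Two special cases serve as checks. In $d=6$, the mean field values $\theta=2$ and $\beta/\nu=1$ give $\delta=0$. They cannot hold as pure powers, in accord with the logarithmic corrections expected at the upper critical dimension. In $d=2$, counting the bonds that leave $\Lambda_\ell$ gives $\Sigma(\ell,L)\le8J\ell$. If $m(L)$ had a positive limit, the argument would apply with $\delta=0$ and give a contradiction. This recovers the absence of order in two dimensions.\cite{AW}

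\section{Frozen spins and decoupled blocks}
\label{sec_frozen}

In this section $T=0$, and blocks of level $k$ are the cubes of side $R^k$ in a nested family of partitions. The \emph{core} of a block of level $k\ge1$ is its central block of level $k-1$, and the rest is its \emph{shell}. A block is \emph{decoupled} if its shell has zero stiffness. This event depends only on the fields in the shell and has probability $p_k$. Each $p_k$ is positive, since the event occurs when all the fields in the shell exceed $2dJ$.

\subsection{Screening by a shell}

Let $F(\omega,\tau)$ be the ground state energy of a shell, given arbitrary core spins $\omega$ and exterior spins $\tau$. The ferromagnetic energy satisfies ${\cal H}(s\vee s')+{\cal H}(s\wedge s')\le{\cal H}(s)+{\cal H}(s')$, where $\vee$ and $\wedge$ are the sitewise maximum and minimum. Applying this to two minimizers shows that $F$ satisfies the same inequality. Consequently
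\be
I(\omega,\tau)=F(\omega,-)+F(-,\tau)-F(\omega,\tau)-F(-,-)
\ee
is nondecreasing in both arguments, and $0\le I\le I(+,+)=2\Sigma$.

For a decoupled block $I$ vanishes identically, so
\be
F(\omega,\tau)=F_1(\omega)+F_2(\tau).
\ee
The core and the exterior are then optimized separately. The spins of the core are frozen, and the fields in the core have no effect on the spins outside the block. These fields add the same amount to the ground state energy of any domain containing the block, whatever its boundary condition. They therefore drop out of $X$ and $\Sigma$ for such a domain.

\subsection{The unscreened field}

Let $\Omega$ be a union of blocks of level $n$. Set $w_i=0$ if $i$ lies in the core of a decoupled block of level at most $n$, and set $w_i=1$ otherwise. The unscreened part of the total field is
\be
W=\sum_{i\in\Omega}w_ig_i .
\ee
Order the sites recursively, listing the central sub-block of each block last. Every shell then precedes its core, so $w_i$ depends only on fields that precede $i$. It follows that the terms $w_ig_i$ have mean zero and are mutually orthogonal. The same holds for the terms $(1-w_i)g_i$.

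The blocks whose cores contain a given site $i$ have disjoint shells. Hence $\E w_i$ is the product of $1-p_k$ over their levels. For a uniformly chosen site, the events of lying in a core at the various levels are independent, each with probability $R^{-d}$. Thus
\be
\E W^2=\sum_{i\in\Omega}\E w_i=|\Omega|\,q_n .
\label{eq_W}
\ee

Suppose that $f$, as a function of $g_i$, is almost surely constant whenever the other fields make $w_i=0$. Averaging over $g_i$ first gives
\be
\E[f\,(1-w_i)g_i]=0 .
\label{eq_drop}
\ee

\subsection{Susceptibilities}

Let $\Omega$ be the periodic sample, with $N=L^d$. For each block $Q$ of level $n$, let $M_Q=\sum_{i\in Q}s_i$ and $W'_Q=\sum_{i\in Q}(1-w_i)g_i$. Equation~(\ref{eq_drop}) applies to $f=M-M_Q$ for each $i\in Q$. Therefore
\be
Nh\chi=\E\Big[M\sum_ig_i\Big]=\E[MW]+\sum_Q\E[M_QW'_Q].
\ee
By Eq.~(\ref{eq_W}) and the Cauchy--Schwarz inequality, the first term is at most $N(q_n\cd)^{1/2}$. Since $|M_Q|\le\ell^d$ and $\|W'_Q\|\le\ell^{d/2}$, the sum over $Q$ is at most $N\ell^{d/2}$. This proves Eq.~(\ref{eq_chiq}).

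If $p>0$, then $q_n\le\ell^{-\kappa}$. Suppose that $h\chi\ge2$, and choose the largest $\ell=R^n$ with $\ell^{d/2}\le h\chi/2$. The bounds $h\chi\le\cd^{1/2}\le L^{d/2}$ ensure that $\ell<L$. Equation~(\ref{eq_chiq}) gives
\be
\cd\ge\ell^\kappa(h\chi/2)^2\ge R^{-\kappa}(h\chi/2)^{2+2\kappa/d}.
\ee
When $\eta<2$ this applies to all large $L$. Taking logarithms gives Eq.~(\ref{eq_etaq}).

\subsection{Two bounds on the stiffness}

For the lower bound, take $X$ in the domain $\Lambda_{R\ell}$ and $\Omega=\Lambda_\ell$. Let $f$ be the average of $X$ over the fields outside $\Omega$. As in (i) and (ii) of Sec.~\ref{sec_stiff}, $\Var f\le\Sb(\ell,R\ell)^2/4$ and $\E[fg_i]\ge h\,m(R^2\ell)$. Equation~(\ref{eq_drop}) applies at every site of $\Omega$, so
\be
h\,\ell^dm(R^2\ell)\le\E[fW]\le\tfrac12\,\Sb(\ell,R\ell)\,(\ell^dq_n)^{1/2}.
\ee

For the upper bound, take $\Omega=\Lambda_{R\ell}\setminus\Lambda_\ell$ and $\Sigma=\Sigma(\ell,R\ell)$. The derivative $\partial\Sigma/\partial h_i$ is the difference of the derivatives of $X^+$ and $X^-$, so it lies in $[-1,1]$. It vanishes when $w_i=0$. The event $\Sigma=0$ contributes $p_{n+1}\Sb^2$ to the variance of $\Sigma$. The Poincar\'e inequality then gives
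\be
p_{n+1}\Sb^2\le\Var\,\Sigma\le h^2\sum_{i\in\Omega}\E w_i\le h^2(R\ell)^dq_n .
\ee
These are the two parts of Eq.~(\ref{eq_sigmaq}). Inserting $q_n\le\ell^{-\kappa}$ and $p_{n+1}\ge p$ gives Eq.~(\ref{eq_both}) and completes the proof of Theorem~\ref{th_zero}.

\subsection{Response to a uniform field}

The screening argument holds for arbitrary fields. Equations~(\ref{eq_W}) and (\ref{eq_drop}) therefore remain true for $H\ne0$, with $p_k(H)$ and $q_n(H)$ in place of $p_k$ and $q_n$.

Let $L=R^{n+1}$, let $\Omega$ be the shell of $\Lambda_L$, and let $f$ be the indicator that its stiffness is zero. Differentiating the Gaussian density and using Eq.~(\ref{eq_drop}),
\be
\Big|\frac{dP_0(L,H)}{dH}\Big|=\frac{|\E[fW]|}h\le\frac{L^{d/2}q_n(H)^{1/2}}h .
\label{eq_dP}
\ee
Suppose that $|H|\le chL^{-d/2}$. On any set of at most $L^d$ sites, the laws of the fields with and without $H$ have relative densities with second moment at most $e^{c^2}$. The Cauchy--Schwarz inequality gives, for $k\le n+1$,
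\be
p_k(0)^2\le e^{c^2}p_k(H),\qquad p_k(H)^2\le e^{c^2}p_k(0).
\ee
If $\sum_kp_k(0)^2=\infty$, the first inequality shows that $q_n(H)\to0$ uniformly over this range of $H$. Theorem~\ref{th_field} then follows by integrating Eq.~(\ref{eq_dP}). If the sum is finite, $P_0(L,0)\to0$, and the second inequality shows that $P_0(L,H)\to0$ uniformly as well. The theorem holds in both cases.

\section{Summary}

The saturation of the bound $\theta\ge d/2-\beta/\nu$, which the four-dimensional data of Ref.~\onlinecite{M02} allowed, has been shown to be inconsistent with finite-size scaling. So has the relation $\bar\eta=2\eta$. The same conclusions follow at $T=0$ if large shells decouple with probability bounded away from zero. In that case $\theta<d/2$, as those data suggested, and $\beta/\nu\ge\kappa>0$. The proofs apply equally in three dimensions, where the violation is at the limit of numerical resolution.

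The finite-volume inequalities and Theorem~\ref{th_field} are unconditional. The statements about exponents require either the scaling forms or $p>0$. Neither of these is proved here at $h_c$, and the existence of the exponents in three and four dimensions remains open. The lower bounds on the gap depend on amplitudes, or on $p$, and are not estimates of its actual size. The quantities $\Db(\ell,L)$, $\Sb(\ell,L)$, and $p_k$ can all be obtained from ground states with fixed spins, so the hypotheses can be tested with existing max-flow methods.

\end{document}
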